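# Exponentially many Galois orbits of dessins d'enfants in one Nielsen class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jagadeesan proved that some rational Nielsen class of dessins of degree at most $N$ splits into $\exp(c\sqrt N)$ Galois orbits. We raise this to $3^{N/3-8\sqrt N}$. For passports we obtain $2^{(3/4-o(1))N}$ orbits. Instead of constructing an invariant, we exhibit exponentially many dessins whose fields of moduli have subexponential degree. We also improve the bound for alternating monodromy groups, from about $1.76^{\sqrt N}$ to more than $2^{\sqrt n}$ in every large degree $n$.

## 1. Introduction

A *dessin* of degree $n$ is an isomorphism class of connected covers $X\to\mathbb P^1_{\overline{\mathbb Q}}$ of degree $n$, unramified outside $\{0,1,\infty\}$. Equivalently, it is a transitive triple $(\sigma_0,\sigma_1,\sigma_\infty)\in S_n^3$ with product $1$, up to simultaneous conjugation. We write $G_L$ for the absolute Galois group of a number field $L$.

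The group $G_{\mathbb Q}$ acts on dessins and preserves the following data:

* the *passport*, that is, the triple of cycle types of the $\sigma_i$;
* the *monodromy group* $G=\langle\sigma_0,\sigma_1\rangle\le S_n$, up to conjugacy;
* the *rational Nielsen class*, that is, the pair
$$\Big(G,\ \big\{([\sigma_0^\lambda],[\sigma_1^\lambda],[\sigma_\infty^\lambda]):\lambda\in\widehat{\mathbb Z}^\times\big\}\Big)$$
up to conjugation in $S_n$, where brackets denote conjugacy classes in $G$.

The last invariant determines the other two. We identify a passport or a rational Nielsen class with the set of dessins that have it. Let $\mathrm{Cl}(N)$ be the largest number of Galois orbits in a passport of degree at most $N$. Define $\mathrm{Cl}'(N)$ in the same way for rational Nielsen classes, so that $\mathrm{Cl}'(N)\le \mathrm{Cl}(N)$.

### Previous results

Using his square-root cycle type invariant, Jagadeesan [J, §3.3] proved
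$$\mathrm{Cl}(N)\ge \tfrac1{16}\,2^{\sqrt{2N/3}},\qquad \mathrm{Cl}'(N)=\Omega\big(c^{\sqrt N}\big)\quad\text{for every } c<2^{\sqrt{2/3}}=1.761\ldots$$
The classes in his second bound have alternating monodromy group and prime degree. To my knowledge these are the best bounds in the literature.

### New results

We replace $\sqrt N$ by $N$ in both exponents.

**Theorem A.** *For every $N\ge1$,*
$$\mathrm{Cl}'(N)\ \ge\ 3^{\,N/3-8\sqrt N}.$$
*More precisely, let $k\ge4$ be prime to $3$. There is a rational Nielsen class of degree $3k^2$ that contains at most $3^{k^2}$ dessins and at least $3^{k^2-9k}$ Galois orbits. Each of these orbits has at most $k^23^{k-1}$ elements.*

These classes $\mathcal C$ therefore split almost completely, into $|\mathcal C|^{1-o(1)}$ orbits. For passports the base $3^{1/3}=1.442\ldots$ can be raised to $2^{3/4}=1.681\ldots$. Let $\varphi$ be Euler's function.

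**Theorem B.** *For odd $m\ge5$, the passport of degree $4m$ whose three cycle types all equal $(m,m,m,m)$ contains at least $2^{3m-\varphi(m)/2-7}/m^3$ Galois orbits. Consequently*
$$\mathrm{Cl}(N)\ \ge\ 2^{\,3N/4-O(N/\log\log N)}.$$

The monodromy groups constructed for these two theorems are solvable. For alternating groups our bound remains exponential in $\sqrt n$, but it has a larger base than before and holds in all large degrees. Put
$$\kappa=\Big(\frac12\sum_{j\ge1}\log^2\big(1+\tfrac1j\big)\Big)^{1/2},\qquad e^\kappa=2.011\ldots$$

**Theorem C.** *As $n\to\infty$ through all integers, there is a rational Nielsen class of degree $n$ with monodromy group $A_n$ that contains at least $\exp((\kappa-o(1))\sqrt n)$ Galois orbits. For large $n$ this exceeds $2^{\sqrt n}$.*

Theorem C uses Jagadeesan's invariant. We show in §5.3 that $\kappa$ is the best constant this invariant can give. Theorems A and B use a different method, which we describe first.

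## 2. A counting principle

Curves are smooth and projective.

**Lemma 2.1.** *Let $\beta:Y\to\mathbb P^1$ be a cover of degree $d$, unramified outside $\{0,1,\infty\}$, defined over $\mathbb Q$ and Galois over $\overline{\mathbb Q}$. Let $\mathcal H$ be a finite set of isomorphism classes of connected étale covers of $Y_{\overline{\mathbb Q}}$, each fixed by $G_L$. Then the dessins $\beta\circ h$, for $h\in\mathcal H$, have Galois orbits of size at most $[L:\mathbb Q]$. They meet at least*
$$\frac{|\mathcal H|}{d\,[L:\mathbb Q]}$$
*Galois orbits.*

*Proof.* Since $\beta$ is defined over $\mathbb Q$, the group $G_L$ fixes each dessin $\beta\circ h$. This bounds the orbit sizes.

Suppose $\beta\circ h\cong\beta\circ h'$, and identify the two source curves with one curve $X$ by this isomorphism. Then $h$ and $h'$ give two embeddings of the Galois extension $\overline{\mathbb Q}(Y)/\overline{\mathbb Q}(\mathbb P^1)$ into $\overline{\mathbb Q}(X)$. These differ by a deck transformation of $\beta$. So $h\mapsto\beta\circ h$ is at most $d$-to-one. ∎

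## 3. Proof of Theorem A

Fix $k\ge4$ prime to $3$. Let $Y$ be the Fermat curve $u^k+v^k=1$, and let $\beta=u^k$. This map is defined over $\mathbb Q$. Over $\overline{\mathbb Q}$ it is Galois with group $Q=\mu_k\times\mu_k$. It has ramification index $k$ above $0,1,\infty$ and is unramified elsewhere. Put
$$V=H^1_{\text{ét}}(Y_{\overline{\mathbb Q}},\mathbb F_3),\qquad \dim V=(k-1)(k-2).$$

A nonzero $\alpha\in V$ defines a connected cyclic étale triple cover $h_\alpha$ of $Y_{\overline{\mathbb Q}}$, compatibly with the Galois action. We have $h_\alpha\cong h_{\alpha'}$ exactly when $\alpha'=\pm\alpha$. Let $f_\alpha=\beta\circ h_\alpha$, a dessin of degree $3k^2$.

### 3.1 The Galois image on $V$ is small

Let $K=\mathbb Q(\mu_k)$ and
$$I=\{(a,b)\in(\mathbb Z/k)^2:\ a\ne0,\ b\ne 0,\ a+b\neq0\}.$$
Fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_3$. We use Weil's classical description of the cohomology of $Y$; see [W] and [K, §2].

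**Fact.** *The space $H^1_{\text{ét}}(Y_{\overline{\mathbb Q}},\overline{\mathbb Q}_3)$ is a direct sum of lines $H_{a,b}$, for $(a,b)\in I$, where $(\xi,\eta)\in Q$ acts on $H_{a,b}$ by $\xi^a\eta^b$. Let $\mathfrak p\nmid3k$ be a prime of $K$ with residue field $\mathbb F_q$. The action of $G_K$ is unramified at $\mathfrak p$. There is a character $\chi$ of $\mathbb F_q^\times$ of order $k$ such that the geometric Frobenius at $\mathfrak p$ acts on every $H_{a,b}$ by the Jacobi sum*
$$-\sum_{t\ne0,1}\chi^a(t)\chi^b(1-t)=\frac{g(a)g(b)}{g(a+b)},\qquad g(a)=-\sum_{t\in\mathbb F_q^\times}\chi^a(t)\psi(t).\tag{1}$$
*Here $\psi$ is any nontrivial additive character of $\mathbb F_q$.*

So about $k^2$ eigenvalues are determined by only $k-1$ Gauss sums. This factorization also underlies the work of Ihara [I] and Anderson [A] on the Galois action on the tower of Fermat curves. We need the following quantitative consequence.

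**Proposition 3.1.** *There is a number field $L$ with $[L:\mathbb Q]\le k^23^{k-1}$ such that $G_L$ acts trivially on $V$.*

*Proof.* The module $H^1_{\text{ét}}(Y_{\overline{\mathbb Q}},\mathbb Z_3)$ is free, with reduction $V$. Since $3\nmid|Q|$, the projectors onto the $H_{a,b}$ have coefficients in $\mathbb Z_3[\mu_k]$. Hence
$$V\otimes\overline{\mathbb F}_3=\bigoplus_{(a,b)\in I}\overline H_{a,b},\tag{2}$$
where the $\overline H_{a,b}$ are lines carrying distinct characters of $Q$. Frobenius at $\mathfrak p$ acts on these lines by the reductions of (1).

For $a\ne0$ we have $g(a)g(-a)=\pm q$, so the reduction $\bar g(a)\in\overline{\mathbb F}_3$ is nonzero. The action of Frobenius on $V$ is therefore determined by the function
$$\bar g:(\mathbb Z/k)\setminus\{0\}\to\overline{\mathbb F}_3^{\times}.$$
Cubing in characteristic $3$ gives
$$\bar g(a)^3=-\sum_t\bar\chi^{3a}(t)\,\bar\psi(3t)=c^a\,\bar g(3a),\qquad c=\bar\chi(3)^{-3}\in\mu_k(\overline{\mathbb F}_3),\tag{3}$$
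where bars denote reduction.

Fix $c$, and consider a cycle of length $\ell$ of the permutation $a\mapsto3a$ of $(\mathbb Z/k)\setminus\{0\}$. On this cycle a solution of (3) is determined by one value $\bar g(a)$. Going once round the cycle prescribes $\bar g(a)^{3^\ell-1}$, so there are fewer than $3^\ell$ choices. Hence (3) has at most $3^{k-1}$ solutions for each of the $k$ values of $c$.

By Chebotarev's theorem, every element of the image of $G_K$ in $\mathrm{GL}(V)$ is such a Frobenius element. The image thus has order at most $k3^{k-1}$. Let $L$ be the extension of $K$ that it cuts out, and use $[K:\mathbb Q]\le k$. ∎

### 3.2 Generators of $V$

Call $\alpha\in V$ a *generator* if it generates $V$ as an $\mathbb F_3[Q]$-module.

**Lemma 3.2.** *There are at least $3^{k^2-7k+2}$ generators. The module automorphisms of $V$ permute them transitively.*

*Proof.* By Maschke's theorem and (2), $V$ is a direct sum of pairwise non-isomorphic simple modules $V_O$. These are indexed by the orbits $O$ of multiplication by $3$ on $I$. We may identify $V_O$ with the field $\mathbb F_{3^{|O|}}$, on which $Q$ acts by scalars. An element is a generator exactly when all its components are nonzero. This proves transitivity, and shows that the number of generators is
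$$3^{(k-1)(k-2)}\prod_O\big(1-3^{-|O|}\big).$$

The elements of an orbit of length $\ell$ are killed by $3^\ell-1$. There are therefore at most $\min(9^\ell,k^2)$ such orbits, and
$$\sum_O3^{-|O|}\le\sum_{3^\ell\le k}3^\ell+k^2\sum_{3^\ell>k}3^{-\ell}\le \tfrac32k+\tfrac32k=3k.$$
For $0\le x\le1/3$ we have $1-x\ge3^{-4x/3}$, by convexity and a check at the endpoints. So the product is at least $3^{-4k}$. ∎

**Proposition 3.3.** *The dessins $f_\alpha$, with $\alpha$ a generator, all lie in one rational Nielsen class $\mathcal C_k$. Every dessin in $\mathcal C_k$ equals $f_\alpha$ for some nonzero $\alpha\in V$.*

*Proof.* Let $F=\langle x_0,x_1,x_\infty\mid x_0x_1x_\infty=1\rangle$ be the fundamental group of $\mathbb P^1(\mathbb C)\setminus\{0,1,\infty\}$. The cover $\beta$ corresponds to $U=[F,F]F^k$, with $F/U=Q$. Let $U_0\trianglelefteq F$ be generated by $[U,U]$, the cubes of elements of $U$, and all conjugates of the $x_i^k$. Then
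$$M:=U/U_0=H_1(Y(\mathbb C),\mathbb F_3)$$
is the module dual to $V$. By the Schur–Zassenhaus theorem we may write $E:=F/U_0=M\rtimes Q$. The image $e_i\in E$ of $x_i$ has order $k$, as does its image in $Q$.

The dessin $f_\alpha$ is given by the action of $(e_0,e_1,e_\infty)$ on the cosets $E/M_\alpha$, where $M_\alpha=\ker\alpha\subset M$. The kernel of this action is the intersection of the kernels of the $Q$-translates of $\alpha$. If $\alpha$ is a generator, this intersection is trivial, and the monodromy group is $E$.

Let $\alpha$ and $\alpha'$ be generators. By Lemma 3.2 and duality, some module automorphism of $M$ carries $M_\alpha$ to $M_{\alpha'}$. Extend it by the identity on $Q$ to an automorphism $\theta$ of $E$.

The groups $\langle e_i\rangle$ and $\langle\theta(e_i)\rangle$ are complements to $M$ in $M\langle e_i\rangle$. By Schur–Zassenhaus they are conjugate under $M$. Both groups inject into $Q$, and $e_i$ and $\theta(e_i)$ have the same image there. Hence $\theta(e_i)$ is conjugate to $e_i$.

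The bijection $E/M_\alpha\to E/M_{\alpha'}$ induced by $\theta$ therefore identifies the two monodromy groups, together with their three distinguished conjugacy classes. This proves the first assertion.

Now let $f\in\mathcal C_k$. It is given by a surjection $\rho:F\to E$ with $\rho(x_i)^k=1$, followed by the action on $E/M_\alpha$. The composite $F\to E\to Q$ kills $U$, so its kernel equals $U$ by comparison of indices. The point stabilizer $\rho^{-1}(M_\alpha)$ is thus a normal subgroup of index $3$ in $U$ that contains all conjugates of the $x_i^k$. It defines a cyclic étale triple cover of $Y$, as required. ∎

### 3.3 Conclusion

Proposition 3.3 gives $|\mathcal C_k|\le|V|\le3^{k^2}$. Together with Proposition 3.1, it shows that every orbit in $\mathcal C_k$ has at most $k^23^{k-1}$ elements.

Apply Lemma 2.1 to the covers $h_\alpha$ with $\alpha$ a generator. The number of orbits in $\mathcal C_k$ is at least
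$$\frac{3^{k^2-7k+2}/2}{k^2\cdot k^23^{k-1}}=3^{k^2-9k}\cdot\frac{3^{k+3}}{2k^4}\ \ge\ 3^{k^2-9k},$$
because $3^{k+3}\ge2k^4$ for $k\ge4$.

The asserted bound on $\mathrm{Cl}'(N)$ is trivial for $N\le576$. For larger $N$, put $x=\sqrt{N/3}>13$. One of the two integers in $(x-2,x]$ is prime to $3$; call it $k$. Then $3k^2\le N$ and
$$k^2-9k\ge(x-2)^2-9x>x^2-13x>N/3-8\sqrt N.$$
This proves Theorem A. ∎

## 4. Proof of Theorem B

Let $D\le S_4$ be a dihedral group of order $8$, and let $Z$ be its centre. Then $|Z|=2$ and every square in $D$ lies in $Z$.

### 4.1 Dihedral covers of a hyperelliptic curve

The next proposition is a Galois analogue of the familiar vanishing of the Johnson homomorphism on the hyperelliptic Torelli group. The square roots in it are those that describe the $4$-torsion of the Jacobian; compare [Y, §3]. We give a direct proof.

**Proposition 4.1.** *Let $m\ge5$ be odd, and let $Y$ be the curve $y^2=\prod_{j=1}^m(x-e_j)$, with distinct $e_j$. Let $L$ be a number field containing all $e_j$ and all $\sqrt{e_i-e_j}$. Then $G_L$ fixes the isomorphism class of every étale cover of $Y_{\overline{\mathbb Q}}$ of degree $4$ with monodromy group $D$.*

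*Proof.* **Step 1: the fundamental group.** Identify the completion of $\overline{\mathbb Q}(Y)$ at infinity with $\overline{\mathbb Q}((s))$ by setting
$$x=s^{-2},\qquad z_j=s^{-1}(1-e_js^2)^{1/2}\in L((s)),\qquad y=z_1\cdots z_m.$$
Thus $z_j^2=x-e_j$. Every finite unramified extension of $\overline{\mathbb Q}(Y)$ embeds in this completion. Let $\Omega\subset\overline{\mathbb Q}((s))$ be the union of their images. Then $\Pi=\mathrm{Gal}(\Omega/\overline{\mathbb Q}(Y))$ is the profinite completion of a surface group of genus $(m-1)/2$.

The substitution $\iota:s\mapsto-s$ induces the hyperelliptic involution on $\overline{\mathbb Q}(Y)$, so it preserves $\Omega$. Hence
$$\Gamma:=\mathrm{Gal}(\Omega/\overline{\mathbb Q}(x))=\Pi\rtimes\langle\iota\rangle.$$
Let $G_L$ act on Laurent series coefficientwise. This action fixes $x$ and each $z_j$, preserves $\Omega$, normalizes $\Pi$ and $\Gamma$, and commutes with $\iota$.

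Let $P$ be a place of $\Omega$ above one of the points $x=e_i$. Its stabilizer in $\Gamma$ is generated by an involution $r_P\notin\Pi$. The affine line is simply connected, so the $r_P$ generate $\Gamma$ topologically. Since $r_Pr_{P'}=(r_P\iota)(r_{P'}\iota)^{-1}$, the elements
$$a_P=r_P\,\iota$$
generate $\Pi$ topologically.

**Step 2: the Galois action on the generators.** Let $\Phi$ be the closed subgroup generated by the squares in $\Pi$. It has index $2^{m-1}$.

The field $\Omega_1=\overline{\mathbb Q}(x,z_1,\dots,z_m)$ has Galois group $(\mathbb Z/2)^m$ over $\overline{\mathbb Q}(x)$. Its ramification index is $2$ above the $e_i$ and $\infty$, and $1$ elsewhere. It is therefore unramified over $\overline{\mathbb Q}(Y)$, of degree $2^{m-1}$. So $\Omega_1$ is the fixed field of $\Phi$. In particular, $\Gamma/\Phi$ is abelian.

The $2^{m-1}$ places of $\Omega_1$ above $e_i$ are distinguished by the values $z_j=\pm\sqrt{e_i-e_j}$, for $j\ne i$. These values lie in $L$, so each such place is fixed by $G_L$.

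Let $\gamma\in G_L$, and let $P$ be as in Step 1. Then $\gamma P$ and $P$ agree on $\Omega_1$, so $\gamma P=wP$ for some $w\in\Phi$. It follows that $\gamma r_P\gamma^{-1}=wr_Pw^{-1}$, and so
$$\gamma a_P\gamma^{-1}=wr_Pw^{-1}\iota=w\,a_P\,(\iota w\iota)^{-1}.\tag{4}$$

**Step 3: dihedral quotients.** Let $\rho:\Pi\to D$ be a continuous homomorphism. Then $\rho(\Phi)\subset Z$. Put $\rho'(b)=\rho(\iota b\iota)$ for $b\in\Pi$. Since $\Gamma/\Phi$ is abelian, $\rho'(b)\in\rho(b)Z$. Therefore $\rho'(b^2)=\rho(b^2)$, and $\rho'=\rho$ on $\Phi$.

Now (4) gives
$$\rho(\gamma a_P\gamma^{-1})=\rho(w)\rho(a_P)\rho(w)^{-1}=\rho(a_P),$$
because $\rho(w)$ is central. The $a_P$ generate $\Pi$ topologically, so $\rho(\gamma b\gamma^{-1})=\rho(b)$ for all $b\in\Pi$.

Consequently $\gamma$ preserves the fixed field of $\rho^{-1}(H)$ for every subgroup $H\le D$. The corresponding cover of $Y$ is thus isomorphic to its $\gamma$-conjugate. Taking $H$ to be a point stabilizer proves the proposition. ∎

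**Lemma 4.2.** *A curve over $\overline{\mathbb Q}$ of genus $g\ge2$ has at least $2^{6g-4}$ non-isomorphic étale covers of degree $4$ with monodromy group $D$.*

*Proof.* By the Frobenius–Mednykh formula, the number of homomorphisms from the surface group to $D$ is
$$8^{2g-1}\sum_{\chi\in\mathrm{Irr}(D)}\chi(1)^{2-2g}\ \ge\ 8^{2g}/2,$$
since $D$ has four linear characters. The three maximal subgroups of $D$ have order $4$. So at most $3\cdot4^{2g}\le8^{2g}/4$ of these homomorphisms fail to be surjective.

Two surjections give isomorphic covers exactly when they are conjugate under $N_{S_4}(D)=D$. Each conjugacy class of surjections has $|D/Z|=4$ elements. This leaves at least $8^{2g}/16$ covers. ∎

### 4.2 Cyclotomic branch points

Take $Y:y^2=x^m+1$ and $\beta=(1-y)/2$, so that $x^m=4\beta(\beta-1)$. Since $m$ is odd, $\beta$ is geometrically a cyclic cover of degree $m$, totally ramified above $0,1,\infty$ and unramified elsewhere. If $h$ is a connected étale cover of $Y$ of degree $4$, then $\beta\circ h$ has the passport in Theorem B.

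The $e_j$ are the numbers $-\zeta$, for $\zeta\in\mu_m$. Let $K=\mathbb Q(\mu_m)$, and let $L$ be obtained from $K$ by adjoining all $\sqrt{e_i-e_j}$.

Each difference $e_i-e_j$, with $i\neq j$, is a root of unity times some $1-\zeta$ with $1\neq\zeta\in\mu_m$. The number $1-\zeta$ is a unit unless the order of $\zeta$ is a power of a prime $p$. In that case it is a unit times a power of $1-\zeta_{p^a}$, where $p^a\,\|\,m$.

By Dirichlet's theorem, $\mathcal O_K^\times$ is generated by $\varphi(m)/2$ elements, torsion included. All the differences therefore lie in a subgroup of $K^\times$ with $\varphi(m)/2+\omega(m)$ generators, where $\omega(m)$ is the number of primes dividing $m$. Hence
$$[L:\mathbb Q]\le\varphi(m)\,2^{\varphi(m)/2+\omega(m)}\le m^2\,2^{\varphi(m)/2}.$$

Lemma 4.2, with $2g=m-1$, supplies at least $2^{3m-7}$ covers. By Proposition 4.1 and Lemma 2.1, the resulting dessins meet at least $2^{3m-\varphi(m)/2-7}/m^3$ Galois orbits.

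Finally, let $N$ be large, and let $R$ be the product of the odd primes up to $\frac12\log N$. Chebyshev's bound gives $R\le4^{(\log N)/2}<N^{0.7}$. Let $m$ be the largest odd multiple of $R$ with $4m\le N$. Then $m>N/4-2R$. By Mertens' theorem,
$$\frac{\varphi(m)}m\le\frac{\varphi(R)}R=O\Big(\frac1{\log\log N}\Big).$$
Substituting these estimates proves Theorem B. ∎

## 5. Alternating monodromy

### 5.1 Jagadeesan's pullback

We recall the construction of [J, §4.2]. Let $g$ be a dessin with triple $(\tau_0,\tau_1,\tau_\infty)$, where $\tau_\infty^2=1$. Let $\Sigma(g)$ be the normalized pullback of $g$ along $z\mapsto4z/(z+1)^2$. It is a possibly disconnected cover, unramified outside $\{0,1,\infty\}$, with triple
$$(\sigma_0,\sigma_1,\sigma_\infty)=(\tau_0,\ \tau_1^2,\ \tau_1^{-1}\tau_0\tau_1).\tag{5}$$
The map $z\mapsto 4z/(z+1)^2$ is defined over $\mathbb Q$, so $\Sigma$ commutes with $G_{\mathbb Q}$.

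**Lemma 5.1.** *If $\Sigma(g)$ has monodromy group $A_n$, with $n\ge4$, then $\Sigma(g)$ determines $g$. Hence if two such dessins $\Sigma(g)$ and $\Sigma(g')$ are Galois conjugate, then $g$ and $g'$ have the same passport.*

*Proof.* By (5), $\tau_0=\sigma_0$, while $\tau_1$ commutes with $\sigma_1$ and conjugates $\sigma_0$ to $\sigma_\infty$. Two permutations with the latter properties differ by an element of the centralizer of $\langle\sigma_0,\sigma_1\rangle=A_n$. This centralizer is trivial. The second assertion follows from the equivariance of $\Sigma$. ∎

The next lemma uses a tree construction in the spirit of [EKS]. It removes the need for prime degree. Permutations are composed from right to left, and fixed points count as cycles.

**Lemma 5.2.** *Let $\tau\in S_n$ have at most $n/2-1$ cycles. Suppose that one cycle has prime length $p$, with $5\le p\le n-3$, and that all other cycles are shorter. Let $e\in\{1,2\}$ be such that $n-e$ is odd. Then there is a dessin $g$ with $\tau_1=\tau$, with $\tau_\infty^2=1$ and with $\tau_0$ an $(n-e)$-cycle, such that $\Sigma(g)$ has monodromy group $A_n$.*

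*Proof.* Reserve four distinct points $v_1,\tau v_1,v_2,\tau v_2$ on the $p$-cycle. Let $c\ge2$ be the number of cycles of $\tau$, and let $r_i\ge1$ be the number of unreserved points on the $i$-th cycle. Since
$$c\le2c-2\le n-4=\sum_i r_i,$$
we can choose integers $1\le d_i\le r_i$ with $\sum d_i=2c-2$. There is a tree on the set of cycles with degrees $d_i$.

Represent the edges of this tree by disjoint transpositions of unreserved points, each joining the two relevant cycles. Let $\iota_0$ be their product. Multiplying by a transposition that joins two different cycles merges them. So $\tau\iota_0$ is an $n$-cycle, and it sends $v_j$ to $\tau v_j$. Put
$$\iota=\iota_0\prod_{j=1}^e(v_j\ \ \tau v_j).$$
Then $\iota^2=1$. Each new transposition splits off the fixed point $\tau v_j$, so $\tau\iota$ is an $(n-e)$-cycle. The group $G=\langle\tau,\iota\rangle$ is transitive because the tree is connected. Let $g$ be the dessin with triple $((\tau\iota)^{-1},\tau,\iota)$.

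We claim that $G$ is primitive. Suppose it has blocks of size $b$, with $1<b\le n/2$. A block containing a fixed point of $\tau\iota$ is stable under $\tau\iota$. It is too small to contain the long cycle, so it consists of fixed points. Thus $b=e=2$. This is impossible, because $n$ is odd when $e=2$.

Some power of $\tau$ is a $p$-cycle. By Jordan's theorem, a primitive group containing a cycle of prime length $p\le n-3$ contains $A_n$ [DM, Theorem 3.3E]. So $G\supseteq A_n$.

The group generated by the triple (5) contains $\tau_0$ and $\tau_1^2$ and is normalized by $\tau_1$. It therefore has index at most $2$ in $G$, and so contains $A_n$. Its generators are even, so it equals $A_n$. ∎

### 5.2 Proof of Theorem C

Write $a_j=\log(1+1/j)$. Let $(m_d)$ be a finitely supported family of nonnegative integers, indexed by the odd positive integers $d$. Put $\nu_j=\#\{d:m_d\ge j\}$. Then
$$\log\prod_d(m_d+1)=\sum_ja_j\nu_j,\qquad\sum_dd\,m_d\ge\sum_j\nu_j^2.\tag{6}$$
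The identity follows by telescoping. The inequality holds because $\nu$ distinct odd positive integers have sum at least $\nu^2$. It is an equality when $m_1\ge m_3\ge m_5\ge\cdots$.

Fix $J\ge1$ and $0<\varepsilon<1/2$, and let $n$ be large. Implied constants may depend on $J$ and $\varepsilon$. Put $T_J=\sum_{j\le J}a_j^2$ and
$$\nu_j=\Big\lfloor a_j\sqrt{\frac{(1-\varepsilon)n}{2T_J}}\Big\rfloor\quad(j\le J),\qquad \nu_j=0\quad(j>J).$$
These are the numbers attached to the non-increasing family $m_{2i-1}=\#\{j:\nu_j\ge i\}$. By (6),
$$(1-\varepsilon)n-O(\sqrt n)\le2\sum_dd\,m_d\le(1-\varepsilon)n,$$
$$\log\prod_d(m_d+1)\ge\sqrt{(1-\varepsilon)T_Jn/2}-O(1).\tag{7}$$

By Bertrand's postulate, choose a prime $p\in[\varepsilon n/2,\varepsilon n]$. Put $r=n-p-2\sum_d d\,m_d$. Then $0\le r\le\varepsilon n/2+O(\sqrt n)$.

For each family $\mathbf b=(b_d)$ with $0\le b_d\le m_d$, choose $\tau_{\mathbf b}\in S_n$ with the following cycles:

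* for each odd $d$, $b_d$ cycles of length $2d$ and $2(m_d-b_d)$ cycles of length $d$;
* one $p$-cycle and $r$ further fixed points.

The $\tau_{\mathbf b}$ have pairwise distinct cycle types, but their squares all have the same cycle type. The first item contributes $O(\sqrt n)$ cycles, each of length $O(\sqrt n)$. So for large $n$, Lemma 5.2 applies to every $\tau_{\mathbf b}$ and yields a dessin $g_{\mathbf b}$.

The dessins $\Sigma(g_{\mathbf b})$ have monodromy group $A_n$. By (5) they share a passport, and by Lemma 5.1 they lie in distinct Galois orbits. A cycle type meets at most two conjugacy classes of $A_n$, so these dessins fall into at most $8$ rational Nielsen classes.

By (7), one of these classes contains at least
$$\exp\Big(\sqrt{(1-\varepsilon)T_Jn/2}-O(1)\Big)$$
orbits. Since $J$ and $\varepsilon$ were arbitrary, the first assertion of Theorem C follows.

For the second assertion, the inequality $a_j>2/(2j+1)$ gives
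$$2\kappa^2>\log^22+\sum_{j\ge2}\frac4{(2j+1)^2}=\log^22+\frac{\pi^2}2-\frac{40}9>\log^22+0.49>2\log^22.$$
So $e^\kappa>2$. ∎

### 5.3 The constant is optimal for the square-root invariant

**Proposition 5.3.** *The square roots of any given $\sigma\in S_n$ have at most $e^{\kappa\sqrt n}$ cycle types.*

*Proof.* Let $\sigma$ have $\ell_d$ cycles of length $d$. For even $d$, these must arise in pairs from $2d$-cycles of the square root. For odd $d$, the square root has between $0$ and $m_d:=\lfloor\ell_d/2\rfloor$ cycles of length $2d$. These choices determine its cycle type.

We have $\sum_{d\text{ odd}} d\,m_d\le n/2$. By (6) and the Cauchy–Schwarz inequality,
$$\log\prod_{d\text{ odd}}(m_d+1)\le\Big(\sum_j a_j^2\Big)^{1/2}\Big(\sum_j\nu_j^2\Big)^{1/2}\le\kappa\sqrt n.\qquad∎$$

Jagadeesan's invariant of a dessin $f$ is the multiset of passports of the dessins $g$ with $\Sigma(g)=f$. If $f$ has monodromy group $A_n$, there is at most one such $g$, by Lemma 5.1. The permutation $\tau_\infty$ has at most $n/2+1$ possible cycle types. So on the dessins with monodromy group $A_n$ and a given passport, the invariant takes at most $1+(n/2+1)e^{\kappa\sqrt n}$ values. It cannot yield a constant larger than $\kappa$ in Theorem C.

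## 6. Remarks on sharpness

For solvable monodromy groups, exponential growth is the true order of magnitude. A finitely generated prosolvable group has at most exponential subgroup growth [LS, Chapter 3]. Hence, for an absolute constant $C$, there are at most $C^N$ dessins of degree at most $N$ with solvable monodromy. The group $M\rtimes Q$ in Theorem A is metabelian. So the analogue of $\mathrm{Cl}'(N)$ for solvable monodromy groups is $e^{\Theta(N)}$.

We do not claim that the bases $3^{1/3}$ and $2^{3/4}$ are optimal. We also leave open whether $\mathrm{Cl}(N)$ grows faster than exponentially, and whether classes with monodromy group $A_n$ can contain more than $e^{O(\sqrt n)}$ orbits.

## References

[A] G. W. Anderson, *The hyperadelic gamma function*, Invent. Math. 95 (1989), 63–131.

[DM] J. D. Dixon and B. Mortimer, *Permutation Groups*, Graduate Texts in Mathematics 163, Springer, 1996.

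[EKS] A. L. Edmonds, R. S. Kulkarni and R. E. Stong, *Realizability of branched coverings of surfaces*, Trans. Amer. Math. Soc. 282 (1984), 773–790.

[I] Y. Ihara, *Profinite braid groups, Galois representations and complex multiplications*, Ann. of Math. 123 (1986), 43–106.

[J] R. Jagadeesan, *A new $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$-invariant of dessins d'enfants*, arXiv:1403.7690.

[K] N. M. Katz, *Crystalline cohomology, Dieudonné modules, and Jacobi sums*, in: Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979), Springer, 1981, 165–246.

[LS] A. Lubotzky and D. Segal, *Subgroup Growth*, Progress in Mathematics 212, Birkhäuser, 2003.

[W] A. Weil, *Jacobi sums as "Grössencharaktere"*, Trans. Amer. Math. Soc. 73 (1952), 487–495.

[Y] J. Yelton, *Images of 2-adic representations associated to hyperelliptic Jacobians*, arXiv:1410.2668.
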